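\documentclass[reqno,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title[Gabor frames over arbitrary lattices]{The optimal regularity of Gabor frames over arbitrary lattices}
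\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every lattice of covolume one in $\R^{2d}$ carries a Gabor orthonormal basis whose window has Sobolev regularity $s$ in both time and frequency for all $s<1/2$. For $d\ge2$ the exponent is optimal: over a generic lattice of covolume one, no Gabor frame has a window of regularity $s>1/2$. In particular the Balian--Low threshold $s=1$, which is exact for rational lattices, is not exact in general. Both results also hold for several windows.
\end{abstract}

\maketitle

\section{Introduction}

Write $e(t)=e^{2\pi it}$. The time-frequency shift by $z=(x,\omega)\in\R^{2d}$ acts on $L^2(\R^d)$ by
\[
(\pi(z)f)(t)=e(\omega\cdot t)f(t-x).
\]
A lattice $\Gamma\subseteq\R^{2d}$ and \emph{windows} $g_1,\dots,g_k\in L^2(\R^d)$ determine the \emph{Gabor system} $(\pi(\gamma)g_j)_{\gamma\in\Gamma,\,j\le k}$. It is a \emph{frame} if $\sum_{\gamma,j}|\langle f,\pi(\gamma)g_j\rangle|^2$ is bounded above and below by positive multiples of $\|f\|^2$. Unless stated otherwise, $k=1$. We measure the regularity of a window in the spaces $\HH^s$, $s\ge0$, with norm
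\[
\|g\|_{\HH^s}^2=\int_{\R^d}(1+|t|^{2s})\big(|g(t)|^2+|\hat g(t)|^2\big)\,dt.
\]
These are the modulation spaces $M^2_s$, and their intersection is the Schwartz space.

By a theorem of Bekka \cite{Bek}, $\Gamma$ admits a Gabor frame with window in $L^2(\R^d)$ exactly when $\covol(\Gamma)\le1$. We ask how much regularity this condition guarantees.

\begin{problem}\label{prob}
For which $s$ does every lattice $\Gamma\subseteq\R^{2d}$ with $\covol(\Gamma)\le1$ admit a Gabor frame with window in $\HH^s$?
\end{problem}

For $d=1$ the answer is $s<1$, by the Balian--Low theorem and \cite{BCP}. In higher dimensions the arithmetic of $\Gamma$ matters. Let $\Omega((x,\omega),(x',\omega'))=x\cdot\omega'-x'\cdot\omega$, and put
\[
\Gamma^\circ=\{z:\Omega(z,\Gamma)\subseteq\Z\},\qquad n_\Gamma=[\Gamma:\Gamma\cap\Gamma^\circ]^{1/2}.
\]
The lattice is called \emph{rational} if $n_\Gamma<\infty$. Extending the non-rational case \cite{JL}, Enstad, Thiel and Vilalta \cite{ETV} proved that a Schwartz window exists whenever
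\begin{equation}\label{eq:ETV}
\covol(\Gamma)<1-\frac{d-1}{n_\Gamma}.
\end{equation}
De Dios Pont, Liehr and Taylor \cite{DLT} found lattices of covolume less than one without Schwartz windows, and Caragea and Pfander \cite[Theorem~1.3]{CP} showed that \eqref{eq:ETV} is necessary. So \eqref{eq:ETV} can only be relaxed by asking for less regularity.

The strongest results in that direction are also in \cite{CP}. A frame with window in $\HH^1$ exists if and only if $\covol(\Gamma)<1$ \cite[Theorem~1.1]{CP}. If $\Gamma$ is rational and $\Delta=n_\Gamma(1-\covol(\Gamma))$ lies in $\{0,\dots,d-1\}$, then a frame with window in $\HH^s$ exists if and only if $s<\Delta+1$ \cite[Theorem~1.7]{CP}. The classification in \cite{CP} leaves out one class, the non-rational lattices of covolume one. For $d\ge2$ this class contains almost every lattice of covolume one. Orthonormal bases over block triangular lattices were constructed in \cite{HW}, but to our knowledge no exponent $s>0$ was known to be attainable throughout the class.

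The rational case suggests that the answer to Problem~\ref{prob} is $s<1$ in every dimension. Our main result shows that this is false, and it solves the problem for every $s\ne1/2$.

\begin{theorem}\label{thm:main}
Let $d\ge2$.
\begin{enumerate}
\item Every lattice $\Gamma\subseteq\R^{2d}$ with $\covol(\Gamma)\le1$ admits a Gabor frame whose window lies in $\HH^s$ for all $s<1/2$.
\item There are lattices of covolume one that admit no Gabor frame with window in $\HH^s$ for any $s>1/2$.
\end{enumerate}
\end{theorem}

We deduce this from two more precise statements, which allow several windows.

\begin{theorem}\label{thm:exist}
Let $d,k\in\N$ and let $\Gamma\subseteq\R^{2d}$ be a lattice of covolume $k$. Then there are $g_1,\dots,g_k$ such that $(\pi(\gamma)g_j)_{\gamma\in\Gamma,\,j\le k}$ is an orthonormal basis of $L^2(\R^d)$ and
\begin{equation}\label{eq:log}
\sum_{j=1}^k\int_{\R^d}\frac{|t|}{\log^3(2+|t|)}\big(|g_j(t)|^2+|\hat g_j(t)|^2\big)\,dt\le C.
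\end{equation}
The constant $C$ can be chosen locally uniformly in $\Gamma$.
\end{theorem}

\begin{theorem}\label{thm:generic}
Let $d\ge2$ and $k\in\N$. In the space of lattices of covolume $k$ in $\R^{2d}$, those that admit a $k$-window Gabor frame with windows in $\HH^s$ for some $s>1/2$ form a meagre set.
\end{theorem}

An orthonormal basis as in Theorem~\ref{thm:exist} is a unitary between two modules over a noncommutative torus. We write the difference of these modules in terms of smaller and smaller ones by a Euclidean algorithm, and then cancel the auxiliary summands. Theorem~\ref{thm:generic} comes from deforming a rational lattice in two directions at very different speeds.

Several tools are classical. The modules of Section~\ref{sec:tori} are concrete versions of Rieffel's modules with connections of constant curvature \cite{Ri}, and Lemma~\ref{lem:unique} is a quantitative form of the uniqueness of such connections, cf.\ \cite{CR}. The description of their Chern characters by spinors goes back to \cite{El,RS}. Section~\ref{sec:hyp} is reduction theory for the split orthogonal group. Proposition~\ref{prop:cancel} uses the characteristic function of a contraction \cite{SF}, and Section~\ref{sec:rational} uses the winding number of $H^{1/2}$ loops \cite{BN}.

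\section{Hyperbolic lattices}\label{sec:hyp}

Let $\Lambda$ be an even unimodular lattice of signature $(N,N)$, with bilinear form $\langle\cdot,\cdot\rangle$. By \cite[Chapter~V]{Se} it has a \emph{hyperbolic basis}, that is, a basis $(\ell_i)_{i=\pm1,\dots,\pm N}$ in which $\langle\ell_i,\ell_j\rangle$ is $1$ for $j=-i$ and $0$ otherwise. Fix a norm on $\Lambda\otimes\R$ such that, for some $K\ge1$,
\begin{equation}\label{eq:selfdual}
K^{-1}|x|\le\sup_{|y|\le1}\langle x,y\rangle\le|x|.
\end{equation}
We call a hyperbolic basis \emph{$C$-reduced} if $|\ell_i||\ell_{-i}|\le C$ for all $i$. Note that $|\ell_i||\ell_{-i}|\ge1$ always holds. In a $C$-reduced basis the coefficients $a_i=\langle x,\ell_{-i}\rangle$ of a vector $x=\sum a_i\ell_i$ satisfy
\begin{equation}\label{eq:coeff}
|a_i||\ell_i|\le C|x|.
\end{equation}

\begin{proposition}\label{prop:reduced}
There is a $C$-reduced basis with $C$ depending only on $N$ and $K$.
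\end{proposition}

\begin{proof}
Let $\lambda$ be the length of a shortest nonzero vector $\ell\in\Lambda$. By Mahler's transference theorem, the first minimum of a lattice times the last minimum of its dual is bounded in terms of the rank. Moreover, every lattice has a basis whose lengths are bounded by its rank times its last minimum \cite[Chapters~V and~VIII]{Ca}. Since $\Lambda$ is unimodular, \eqref{eq:selfdual} gives a basis of vectors of length $\lesssim1/\lambda$.

If $\lambda\ge1$, the Gram matrix of this basis lies in a finite set depending on $N$ and $K$. Fixing for each such matrix an integral change to a hyperbolic basis, we obtain a hyperbolic basis of bounded length.

If $\lambda<1$, then $\langle\ell,\ell\rangle=0$. The pairings of $\ell$ with the basis are bounded integers with greatest common divisor $1$. Hence there is $y\in\Lambda$ with $\langle\ell,y\rangle=1$ and $|y|\lesssim1/\lambda$. The vector $\ell'=y-\frac12\langle y,y\rangle\ell\in\Lambda$ is isotropic, $\langle\ell,\ell'\rangle=1$, and $|\ell||\ell'|\lesssim1$. The projection $x\mapsto x-\langle x,\ell'\rangle\ell-\langle x,\ell\rangle\ell'$ onto $\{\ell,\ell'\}^\perp$ thus has bounded norm. So \eqref{eq:selfdual} holds on $\{\ell,\ell'\}^\perp$ with a larger constant, and we conclude by induction on $N$.
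\end{proof}

A \emph{relabelling} of a hyperbolic basis permutes the pairs $\{\ell_i,\ell_{-i}\}$, swaps the members of some pairs, and changes the sign of some pairs. For $i\ne\pm j$ and $0\ne n\in\Z$, the \emph{move} $(i,j,n)$ replaces
\[
\ell_i\ \text{ by }\ \ell_i+n\ell_j,\qquad \ell_{-j}\ \text{ by }\ \ell_{-j}-n\ell_{-i},
\]
and keeps the other vectors. The new basis is again hyperbolic. The coefficients $a_j$ and $a_{-i}$ of a vector become $a_j-na_i$ and $a_{-i}+na_{-j}$, and the others do not change.

\begin{proposition}\label{prop:chain}
Any two $C$-reduced bases are joined by a chain of at most $C'$ moves and relabellings in which every basis is $C'$-reduced. Here $C'$ depends only on $N$ and $C$.
\end{proposition}

\begin{proof}
All constants in this proof depend only on $N$ and $C$. Call a move \emph{short} if $|n||\ell_j|\lesssim|\ell_i|$. In a reduced basis this implies $|n||\ell_{-i}|\lesssim|\ell_{-j}|$. So a bounded number of short moves keeps a basis reduced, with a larger constant.

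Let $(\ell_i)$ and $(\ell_i')$ be the two bases, and let $x=\ell_1'$ be a shortest member of the second. By \eqref{eq:coeff}, every nonzero lattice vector has length at least $|x|/C$. Hence the coefficients $a_i$ of $x$ in any reduced basis are bounded, and $|\ell_i|$ is comparable to $|x|$ whenever $a_i\ne0$.

If $0<|a_i|\le|a_j|$ for distinct $i,j>0$, then one of the short moves $(i,j,\pm1)$ decreases $\sum_{m>0}|a_m|$. After boundedly many such moves, at most one $a_m$ with $m>0$ is nonzero. Since $x$ is isotropic, $a_ma_{-m}=0$ for all $m$, and after relabelling $a_m=0$ for all $m<0$. Now repeat the procedure. The coefficients with $m<0$ stay zero, and $x$ is primitive, so we arrive at $\ell_1=\ell_1'$ after relabelling.

Next let $a_i$ denote the coefficients of $\ell_{-1}'$, so that $a_{-1}=1$. For $j\ne\pm1$ with $a_j\ne0$, the move $(-1,j,a_j)$ is short, because
\[
|a_j||\ell_j|\lesssim|\ell_{-1}'|\lesssim1/|\ell_1|\le|\ell_{-1}|.
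\]
It makes $a_j$ zero and changes no other coefficient except $a_1$. After these moves $\ell_{-1}'=\ell_{-1}+a_1\ell_1$, and isotropy forces $a_1=0$. The remaining vectors form two reduced bases of $\{\ell_1,\ell_{-1}\}^\perp$, and induction on $N$ finishes the proof.
\end{proof}

\section{Cancellation of modules}\label{sec:modules}

From now on $N=2d$. Let $\theta$ be a real skew-symmetric $N\times N$ matrix. The \emph{regular representation} acts on $\ell^2(\Z^N)$ by $u_\gamma\delta_{\gamma'}=e(\frac12\gamma\cdot\theta\gamma')\delta_{\gamma+\gamma'}$. By a \emph{representation} we mean a family of unitaries $(u_\gamma)_{\gamma\in\Z^N}$ that is equivalent to a subrepresentation of a countable multiple of the regular one.

We use the standard theory of von Neumann dimension; see \cite[Chapter~8]{AP} or \cite{Bek}. The bounded intertwiners of a representation $H$ carry a faithful normal trace $\tau$. On positive elements it is given by
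\begin{equation}\label{eq:trace}
\tau(x)=\sum_i\langle xf_i,f_i\rangle,
\end{equation}
for any vectors $f_i$ such that $(u_\gamma f_i)_{\gamma,i}$ is a Parseval frame of $H$. The identity $\tau(x^*x)=\tau(xx^*)$ also holds for intertwiners between different representations. We put $\dim H=\tau(1)$ and $\|x\|_p=\tau(|x|^p)^{1/p}$.

\begin{definition}
A \emph{module} is a representation $H$ with $\dim H<\infty$, together with a strongly continuous family of unitaries $(T_h)_{h\in\R^N}$ such that
\[
T_hu_\gamma=e(\gamma\cdot h)u_\gamma T_h.
\]
For an intertwiner $x\colon H\to H'$ of modules we put
\[
\alpha_h(x)=T_h'xT_h^*,\qquad \osc_h(x)=\|\alpha_h(x)-x\|_1.
\]
\end{definition}

By \eqref{eq:trace}, $\alpha_h$ preserves the trace. On unitaries, $\osc_h$ is subadditive under composition, additive under direct sums, invariant under inversion, and at most $2\dim H$.

\begin{example}\label{ex:gabor}
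The regular representation is a module of dimension $1$, with $T_h\delta_\gamma=e(\gamma\cdot h)\delta_\gamma$.

Let $\Gamma=M\Z^N$ and define $\theta$ by $\gamma\cdot\theta\gamma'=-\Omega(M\gamma,M\gamma')$. The operators $\rho(x,\omega)=e(-x\cdot\omega/2)\pi(x,\omega)$ satisfy $\rho(z)\rho(z')=e(-\frac12\Omega(z,z'))\rho(z+z')$. Then
\[
u_\gamma=\rho(M\gamma),\qquad T_h=\rho(-M\theta^{-1}h)
\]
make $L^2(\R^d)$ a module. Its dimension is $\covol(\Gamma)$ \cite{Bek,Ri}.

Up to phases, the bounded intertwiners $x\colon\ell^2(\Z^N)^k\to L^2(\R^d)$ are the synthesis operators of Gabor systems with an upper frame bound. The window $g_j$ is the image of $\delta_0$ in the $j$th summand. By \eqref{eq:trace},
\begin{equation}\label{eq:windows}
\|x\|_2^2=\sum_j\|g_j\|^2,\qquad \|\alpha_h(x)-x\|_2^2=\sum_j\|T_hg_j-g_j\|^2.
\end{equation}
\end{example}

For $g=(g_1,\dots,g_k)$ we write $A_g(z)=\sum_j\langle\pi(z)g_j,g_j\rangle$.

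\begin{lemma}\label{lem:basic}
Let $\covol(\Gamma)=k$.
\begin{enumerate}
\item If the Gabor system of $g=(g_1,\dots,g_k)$ is orthonormal, then it is a basis, and $A_g$ vanishes on $(\Gamma\cup\Gamma^\circ)\setminus\{0\}$.
\item Let $0<s<1$. If $\Gamma$ admits a frame with $k$ windows in $\HH^s$, then it admits an orthonormal basis with $k$ windows in $\HH^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): An isometric intertwiner between modules of equal dimension is unitary. For $0\ne\lambda\in\Gamma^\circ$, the operator $\pi(\lambda)$ is an intertwiner on which $\alpha$ acts by a nontrivial character. Hence $A_g(\lambda)=\tau(\pi(\lambda))=0$. The vanishing on $\Gamma\setminus\{0\}$ is clear.

(2): The synthesis operator $x$ is surjective, hence invertible by equality of dimensions. Scale it so that $\|1-x^*x\|<1$. Expanding $y=x(x^*x)^{-1/2}$ in powers of $1-x^*x$ gives $\|\alpha_h(y)-y\|_2\le C\|\alpha_h(x)-x\|_2$ for all $h$. A function $f\in L^2(\R^d)$ lies in $\HH^s$ if and only if
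\[
\sum_{i=1}^N\int_\R\|\rho(re_i)f-f\|^2\,|r|^{-1-2s}\,dr<\infty.
\]
By \eqref{eq:windows}, the windows of the unitary $y$ lie in $\HH^s$.
\end{proof}

The next result removes a common summand from an isomorphism. It is an operator version of passing to a first return map, and its constant does not depend on the summand.

\begin{proposition}\label{prop:cancel}
Let $H,H',Y$ be modules, let $U\colon H\oplus Y\to H'\oplus Y$ be a unitary intertwiner, and let $\varepsilon>0$. Then there is a continuous family of contractive intertwiners $\Theta(\zeta)\colon H\to H'$, $\zeta\in\T$, such that for all $h$
\[
\int_\T\big(\dim H-\|\Theta(\zeta)\|_2^2\big)\,d\zeta\le\varepsilon,\qquad
\int_\T\|\alpha_h(\Theta(\zeta))-\Theta(\zeta)\|_2^2\,d\zeta\le2\osc_h(U).
\]
Here $d\zeta$ is normalized Haar measure.
\end{proposition}

\begin{proof}
Write $U=(U_{ij})_{i,j=1,2}$. Let $s_0$ be the inclusion of $H$ in $H\oplus Y$. Define $\Theta_n\colon H\to H'$ and $s_{n+1}\colon H\to Y$ recursively by $Us_n=\Theta_n+s_{n+1}$. For $n\ge1$ we have $s_n=U_{22}^{n-1}U_{21}$. Since $U_{21}U_{21}^*=1-U_{22}U_{22}^*$, the sum $\sum_n s_ns_n^*$ telescopes and is at most $1$. In particular $\|s_n\|_2\to0$.

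Define $s_n'$ and $\Theta_n'$ in the same way from a second unitary $U'$. Then
\[
\tau(s_n'^*U'^*Us_n)=\tau(\Theta_n'^*\Theta_n)+\tau(s_{n+1}'^*s_{n+1}),
\]
and summing over $n\le m$ gives
\[
\sum_{n\le m}\tau(\Theta_n'^*\Theta_n)=\dim H-\tau(s_{m+1}'^*s_{m+1})+\tau\Big((U'^*U-1)\sum_{n\le m}s_ns_n'^*\Big).
\]
The last sum has operator norm at most $1$, by the Cauchy--Schwarz inequality. Taking $U'=U$ shows that $\sum\|\Theta_n\|_2^2=\dim H$. For general $U'$ we then obtain
\[
\sum_n\|\Theta_n-\Theta_n'\|_2^2\le2\|U-U'\|_1.
\]
If $U'=\alpha_h(U)$, then $\Theta_n'=\alpha_h(\Theta_n)$.

For $0<|z|<1$, the operator $\sum z^n\Theta_n$ is a contraction. Indeed, for $f\in H$ the vector $y=\sum_{n\ge1}z^ns_nf$ satisfies $U(f+y)=\sum z^n\Theta_nf+z^{-1}y$. By Parseval's identity, $\Theta(\zeta)=\sum(r\zeta)^n\Theta_n$ has the stated properties when $r<1$ is close to $1$.
\end{proof}

\section{Noncommutative tori}\label{sec:tori}

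Throughout this section $\theta$ is \emph{generic}, meaning that its entries above the diagonal are algebraically independent over $\Q$. Then $\theta\gamma\notin\Z^N$ for $\gamma\ne0$, so the regular representation generates a factor. Hence any two nonzero representations have a nonzero intertwiner.

Consider the lattice
\[
\Lambda=\{(\gamma,h)\in\Z^N\times\R^N:h-\theta\gamma\in\Z^N\},\qquad
\langle(\gamma,h),(\gamma',h')\rangle=\gamma\cdot h'+\gamma'\cdot h.
\]
The vectors $\ell_i=(e_i,\theta e_i)$ and $\ell_{-i}=(0,e_i)$, $1\le i\le N$, form a hyperbolic basis, which we call the \emph{initial basis}. The lattice acts on the exterior algebra $\bigwedge\R^N$ by
\[
(\gamma,h)w=\gamma\wedge w+\iota_hw,
\]
where $\iota_h$ is contraction, and $\ell\ell'+\ell'\ell=\langle\ell,\ell'\rangle$. We write $w^{(p)}$ for the part of $w$ of degree $p$.

Let $\Sigma$ be the $\Z$-span of the $2^N$ products $\ell_{i_1}\cdots\ell_{i_p}1$, $1\le i_1<\dots<i_p\le N$, formed from the initial basis. It is a $\Lambda$-invariant lattice in $\bigwedge\R^N$. For even $p$, the degree zero part of such a product is, up to sign, the Pfaffian of the corresponding principal submatrix of $\theta$. These Pfaffians are linearly independent over $\Q$, so
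\begin{equation}\label{eq:nonzero}
w^{(0)}\ne0\quad\text{for every nonzero even }w\in\Sigma.
\end{equation}

Now let $(\ell_i)$ be any hyperbolic basis of $\Lambda$. Let $I$ run through the sets that contain exactly one of $\pm i$ for each $i$. The operators $\Pi_I=\prod_{i\in I}\ell_i\ell_{-i}$ are commuting idempotents with sum $1$. They preserve $\Sigma$ and parity, and the range of $\Pi_I$ is the common kernel of the $\ell_i$, $i\in I$. If $I'$ arises from $I$ by replacing $i$ with $-i$, then $\ell_{-i}$ and $\ell_i$ are mutually inverse maps between $\Pi_I\Sigma$ and $\Pi_{I'}\Sigma$. Thus each $\Pi_I\Sigma$ is infinite cyclic. Its generators $\pm w_I$ are the \emph{vacuum vectors} of the basis, and the $w_I$ form a basis of $\Sigma$. Relabelling does not change the set of vacuum vectors. For the initial basis they are the products above, up to sign.

For $R\ge1$ we use the norms
\[
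|(\gamma,h)|_R=R^{-1}|\gamma|+R|h|,\qquad |w|_R^2=\sum_pR^{-2p}|w^{(p)}|^2.
\]
The first satisfies \eqref{eq:selfdual} with $K=2$, and $|\ell w|_R\le|\ell|_R|w|_R$. Every nonzero $\ell\in\Lambda$ has $|\ell|_R\ge1/R$. Hence a basis that is $C$-reduced for $|\cdot|_R$ has $|\ell_i|_R\le CR$, and for all $w$
\begin{equation}\label{eq:bounds}
|\Pi_Iw|_R\le C^N|w|_R,\qquad |(\ell_iw)^{(1)}|\le R|\ell_iw|_R\le CR^2|w|_R.
\end{equation}

\begin{definition}
A nonzero module $H$ is \emph{standard}, with \emph{curvature} $F\in\bigwedge^2\R^N$, if $T_hT_{h'}=e(-\frac12F(h,h'))T_{h+h'}$. Its \emph{Chern character} is $\ch H=(\dim H)\exp F$. A vector $w$ is \emph{realized} if $w$ or $-w$ is the Chern character of a standard module.
\end{definition}

Let $H$ be standard and $w=\ch H$. For $\ell=(\gamma,h)\in\Lambda$, the unitary $V_\ell=u_\gamma T_h$ is an intertwiner. With $\xi(\ell)=\gamma+\iota_hF\in\R^N$ we have
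\begin{equation}\label{eq:freq}
\alpha_{h'}(V_\ell)=e(\xi(\ell)\cdot h')V_\ell,\qquad \ell w=\xi(\ell)\wedge w.
\end{equation}
In particular $(\ell w)^{(1)}=(\dim H)\,\xi(\ell)$.

\begin{lemma}\label{lem:unique}
Let $H,H'$ be standard modules with the same Chern character $w$. Suppose that $w$ is a multiple of the vacuum vector $w_I$ of a hyperbolic basis $(\ell_i)$. Then there is a unitary intertwiner $x\colon H\to H'$ with
\[
\osc_h(x)\le4\pi|h|\sum_{i\in I}|(\ell_{-i}w)^{(1)}|.
\]
\end{lemma}

\begin{proof}
For $i\in I$ write $\ell_i=(\gamma_i,h_i)$ and $\xi_i=\xi(\ell_{-i})$. By \eqref{eq:freq}, $\xi(\ell_i)=0$. The identity $\xi(\ell)\cdot h'+\xi(\ell')\cdot h=\langle\ell,\ell'\rangle$, valid for $\ell=(\gamma,h)$ and $\ell'=(\gamma',h')$, shows that $(h_i)_{i\in I}$ and $(\xi_i)_{i\in I}$ are dual bases of $\R^N$.

The unitaries $V_{\ell_i}$, $i\in I$, commute with all $u_\gamma$ and $T_h$, and hence with one another. Write $V_{\ell_i}=e(Y_i)$ with $0\le Y_i\le1$ by Borel functional calculus, and put
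\[
T_h^\circ=T_h\,e\Big(-\sum_{i\in I}(\xi_i\cdot h)Y_i\Big).
\]
This is a standard module structure with the same curvature, and $T^\circ_{h_i}=u_{\gamma_i}^*$. Do the same for $H'$. The resulting maps $\alpha_h^\circ$ on the intertwiners $H\to H'$ form an action of $\R^N$ in which each $h_i$ acts trivially. It is therefore an action of a torus whose character group is $\sum\Z\xi_i$.

Let $x$ be a maximal $\alpha^\circ$-fixed partial isometry among the intertwiners. If $x$ is not unitary, then $\ker x$ and $\ker x^*$ are both nonzero, since $\dim H=\dim H'$. They are invariant under $u$ and $T^\circ$. Choose a nonzero intertwiner $\ker x\to\ker x^*$ and take a nonzero Fourier coefficient of it. The intertwiners $V_{\ell_{-i}}$, formed with $T^\circ$, preserve $\ker x$ and have frequencies $\xi_i$. Multiplying by suitable powers of them gives a nonzero fixed intertwiner $\ker x\to\ker x^*$. Its polar part extends $x$, a contradiction.

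So $x$ is unitary and $\alpha_h^\circ(x)=x$. Hence $\|\alpha_h(x)-x\|\le4\pi|h|\sum|\xi_i|$ in operator norm. Multiplying by $\dim H$ gives the claim.
\end{proof}

The next lemma is the step of our Euclidean algorithm. It amounts to cutting an interval in two.

\begin{lemma}\label{lem:cut}
Let $H$ be a standard module with $v=\ch H$, and let $\ell,\ell'\in\Lambda$ with $\ell v\ne0$. Put $b=(\ell\ell'v)^{(0)}/v^{(0)}$.
\begin{enumerate}
\item For every $n\in\Z$ with $b+n\ne0$ there is a standard module $H_n$ with $\ch H_n=\sgn(b+n)(\ell\ell'+n)v$.
\item Suppose that $b$, $n$ and $b+n$ are nonzero. Then $H_0$, $H_n$ and a standard module $H'$ with $\ch H'=|n|v$ can be chosen so that the one of largest dimension is isomorphic to the direct sum of the other two, by a unitary intertwiner $x$ with
\[
\osc_h(x)\le4\pi|n||h|\big(|(\ell v)^{(1)}|+|(\ell'v)^{(1)}|\big).
\]
\end{enumerate}
\end{lemma}

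\begin{proof}
Write $v=t\exp F$, $\ell=(\gamma_0,h_0)$, $\xi=\xi(\ell)\ne0$, $\xi'=\xi(\ell')$, $V=V_\ell$ and $V'=V_{\ell'}$. From \eqref{eq:freq} we get $\ell\ell'v=(h_0\cdot\xi'+\xi\wedge\xi')\wedge v$. Thus $b=h_0\cdot\xi'$ and $VV'=e(b)V'V$. For $\beta=b+n\ne0$ it follows that
\begin{equation}\label{eq:newch}
(\ell\ell'+n)v=t\beta\exp(F+\beta^{-1}\xi\wedge\xi').
\end{equation}

Let $\tilde H$ be the space of locally square integrable $f\colon\R\to H$ with $f(y+1)=Vf(y)$, with the norm of $L^2([0,1];H)$. Let $u_\gamma$ act pointwise. Put $X=\frac1{2\pi i}\frac{d}{dy}$, and let $P_J$ denote its spectral projections. With the abbreviations $p=\xi\cdot h$ and $p'=\xi'\cdot h$, define unitaries on $\tilde H$ by
\begin{gather*}
(Sf)(y)=e(y)f(y),\qquad (W_\beta f)(y)=e(\beta y)V'f(y),\\
(\tilde T_hf)(y)=e(-py)T_hf(y).
\end{gather*}
They shift the spectrum of $X$ by $1$, $\beta$ and $-p$, respectively. The operators $X$, $S$ and $W_\beta$ commute with $u$. The $\tilde T_h$ satisfy the same relations as the $T_h$, they commute with $S$, and $\tilde T_hW_\beta=e(p')W_\beta\tilde T_h$.

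Write $V=e(Y)$, where $Y$ has spectral measure on $[0,1)$. The map $f\mapsto e(-yY)f(y)$ identifies $\tilde H$ with $\bigoplus_{m\in\Z}H$, and $X$ with $\bigoplus(Y+m)$. So $\tau(P_{[0,1)})=t$. Conjugation by $\tilde T_h$ preserves $\tau$ and $\xi\ne0$, so the measure $J\mapsto\tau(P_J)$ is translation invariant. Therefore $\tau(P_J)=t|J|$.

Suppose that a unitary $W$ shifts the spectrum of $X$ by $\beta\ne0$, and let $J$ be an interval $[a,a+|\beta|)$. Then $\sum_mW^mP_JW^{-m}=1$. It follows that
\[
A\mapsto[A]=\sum_{m\in\Z}P_JW^mAP_J
\]
is a unital $*$-homomorphism into the operators on $P_J\tilde H$. Its domain consists of the operators that commute with $W$ and move the spectrum of $X$ by a bounded amount, so the sum is finite.

(1): Put $A_h=\tilde T_h\,e\big(-\beta^{-1}p'(X-p/2)\big)$. This operator commutes with $W_\beta$. Using $X\tilde T_h=\tilde T_h(X-p)$ we find
\[
A_hA_{h'}=e\big(-\tfrac12(F+\beta^{-1}\xi\wedge\xi')(h,h')\big)A_{h+h'}.
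\]
Let $J_n$ be the interval between $0$ and $\beta$, and take $W=W_\beta$. Then $u_\gamma$ and $[A_h]$ make $H_n=P_{J_n}\tilde H$ a standard module of dimension $t|\beta|$. By \eqref{eq:newch} it has the required Chern character.

(2): Let $J'$ be the interval between $b$ and $b+n$, and take $W=S^n$. Then $u_\gamma$ and $[\tilde T_h]$ make $H'=P_{J'}\tilde H$ a standard module with Chern character $|n|v$. The longest of $J_0,J_n,J'$, say $J$, is the disjoint union of the other two. We let $x$ be the identity of $P_J\tilde H$.

Consider the points $r$ for which $r$ and $r-p$ both lie in one given interval among the three. On their spectral subspace, the corresponding module structure is $\tilde T_h\,e(-p'\psi(X-p/2))$, where
\[
\psi(r)=r/b\ \text{ on }J_0,\qquad \psi(r)=r/(b+n)\ \text{ on }J_n,\qquad \psi(r)=0\ \text{ on }J'.
\]
Let $\psi_1$ be the function belonging to $J$, and let $\psi_2$ be the function on $J$ pieced together from the two shorter intervals. On $J'$ we have $|\psi_1-\psi_2|\le1$. The set $J\setminus J'=J_0\cap J_n$ has length at most $\min(|b|,|b+n|)$, and there $|\psi_1-\psi_2|\le|n|/\max(|b|,|b+n|)$. Hence $\int_J|\psi_1-\psi_2|\le2|n|$.

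Outside a subset of $J$ of length at most $2|p|$, the points $r$ and $r-p$ lie in the same shorter interval, and there the two module structures differ only by the phase above. Therefore
\[
\osc_h(x)\le4t|p|+2\pi t|p'|\int_J|\psi_1-\psi_2|\le4\pi|n||h|\,(t|\xi|+t|\xi'|).\qedhere
\]
\end{proof}

By Lemma~\ref{lem:cut}(1) with $n=0$ and \eqref{eq:nonzero}, all even vacuum vectors of the initial basis are realized, starting from $1=\ch\ell^2(\Z^N)$.

For each realized $w\in\Sigma$, fix a standard module $E_w=E_{-w}$ with Chern character $\pm w$. We work in the free abelian group on the symbols $[E_w]$, in which a finite direct sum of these modules is denoted by the sum of the symbols. Put $[w]=\sgn(w^{(0)})[E_w]$. If all even vacuum vectors of a basis $\B$ are realized and $c=\sum c_Iw_I\in\Sigma$ is even, we put $[c]_\B=\sum c_I[w_I]$.

\begin{proposition}\label{prop:move}
Let $\B$ and $\B'$ be $C$-reduced for $|\cdot|_R$ and differ by a move. Suppose that all even vacuum vectors of $\B$ are realized. Then the same holds for $\B'$. Moreover, for every even $c\in\Sigma$ there are finite direct sums $G,G'$ of the modules $E_w$ and a unitary intertwiner $x\colon G\to G'$ such that
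\[
[c]_\B-[c]_{\B'}=[G']-[G],\qquad \osc_h(x)\lesssim|c|_R\min(1,R^2|h|).
\]
The implied constant depends only on $N$ and $C$.
\end{proposition}

\begin{proof}
Let the move be $(i,j,n)$. Conjugation by the automorphism $1+n\ell_j\ell_{-i}$ of $\Sigma$ carries $\B$ to $\B'$. So the vacuum vectors of $\B'$ are
\[
w_I'=w_I+nv_I,\qquad v_I=\ell_j\ell_{-i}w_I.
\]
We have $v_I=0$ unless $i,-j\in I$. Let $\mathcal I$ be the collection of those $I$ with $i,-j\in I$ and $w_I$ even. For $I\in\mathcal I$, the vector $v_I$ is an even vacuum vector of both bases, and
\[
w_I=\ell_i\ell_{-j}v_I,\qquad w_I'=(\ell_i\ell_{-j}+n)v_I.
\]
By Lemma~\ref{lem:cut}(1) and \eqref{eq:nonzero}, $w_I'$ is realized. The coefficient of $w_I'$ in $c$ is again $c_I$, and
\begin{equation}\label{eq:brackets}
[c]_\B-[c]_{\B'}=\sum_{I\in\mathcal I}c_I\big([w_I]+n[v_I]-[w_I']\big).
\end{equation}

Apply Lemma~\ref{lem:cut}(2) to $E_{v_I}$, $\ell_i$ and $\ell_{-j}$. Use Lemma~\ref{lem:unique} to identify the three resulting modules with $E_{w_I}$, $E_{w_I'}$ and $E_{v_I}^{\oplus|n|}$. The degree zero parts of $w_I$, $nv_I$ and $-w_I'$ add up to zero, so the one of largest modulus differs in sign from the other two. Hence the bracket in \eqref{eq:brackets} equals $[G_I']-[G_I]$ for a unitary intertwiner $x_I\colon G_I\to G_I'$. Since $nv_I=w_I'-w_I$, the two lemmas and \eqref{eq:bounds} give
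\[
\dim G_I\lesssim|w_I|_R+|w_I'|_R,\qquad \osc_h(x_I)\lesssim R^2|h|\big(|w_I|_R+|w_I'|_R\big).
\]
Let $x$ be the direct sum, over $I\in\mathcal I$, of $|c_I|$ copies of $x_I$ or $x_I^*$, according to the sign of $c_I$. By \eqref{eq:bounds} for the two bases, $|c_I|(|w_I|_R+|w_I'|_R)\lesssim|c|_R$. This proves the estimate.
\end{proof}

\section{Rational lattices}\label{sec:rational}

In this section $d\ge2$. We show that orthonormal bases over a rational lattice cannot follow all of its deformations. Put
\[
v=e_1+\sqrt2\,e_2,\qquad a=\sqrt2\,e_1-e_2\qquad\text{in }\R^d.
\]

Let $Q_i$ be multiplication by the $i$th coordinate. For $g\in(\HH^{1/2})^k$ we have
\[
\partial_{\omega_i}A_g(z)=2\pi i\sum_j\langle Q_i\pi(z)g_j,g_j\rangle,
\]
where the pairings are absolutely convergent integrals. The Fourier transform gives a similar formula for $\partial_{x_i}A_g$. Since $(z,f)\mapsto\pi(z)f$ is continuous on $\R^{2d}\times\HH^{1/2}$, the gradient $\nabla A_g(z)$ is jointly continuous in $(z,g)$.

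\begin{proposition}\label{prop:obstruction}
Let $\Gamma\subseteq\Q^{2d}$ be a lattice of covolume $k$, and let $g\in(\HH^{1/2})^k$ generate an orthonormal basis over $\Gamma$. Then the following cannot both hold for all $\lambda=(x,\omega)\in\Gamma\cap\Gamma^\circ$:
\begin{align}
x_1\,\partial_{\omega_2}A_g(\lambda)&=x_2\,\partial_{\omega_1}A_g(\lambda),\label{eq:first}\\
(a\cdot\omega)\,\big(v\cdot\nabla_\omega A_g(\lambda)\big)&=0\qquad\text{if }x_1=x_2=0.\label{eq:second}
\end{align}
\end{proposition}

\begin{proof}
Choose $q\in\N$ with $q\Z^{2d}\subseteq\Gamma\cap\Gamma^\circ$, and put $r=q^{2d}$. Identify $[0,1/q)^d\times[0,1)^d$ with a torus $\mathcal T$, equipped with normalized Haar measure. The Zak transform
\[
(Zf)_\mu(t,y)=q^{-d/2}\sum_{n\in\Z^d}f(t+\mu/q+qn)\,e(n\cdot y),\qquad \mu\in\{0,\dots,q^2-1\}^d,
\]
is a unitary $L^2(\R^d)\to L^2(\mathcal T;\C^r)$. It turns $\pi(qn,qm)$ into multiplication by $e(n\cdot y+qm\cdot t)$, and these are all the characters of $\mathcal T$.

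Let $f_1,\dots,f_r$ be the functions $\pi(\gamma)g_j$, where $\gamma$ runs through representatives of the $r/k$ cosets of $q\Z^{2d}$ in $\Gamma$. By orthonormality, the $r\times r$ matrix $G(t,y)$ with columns $Zf_\nu(t,y)$ is unitary almost everywhere.

Fix $i\in\{1,2\}$, and let $\widehat{(\cdot)}(l)$ denote the $l$th Fourier coefficient in the variable $y_i$. For $f\in\HH^{1/2}$ put
\[
\phi^i_f=\sum_{l\in\Z}\sum_\mu(t_i+\mu_i/q+ql)\,\big|\widehat{(Zf)_\mu}(l)\big|^2.
\]
This series converges absolutely in $L^1(\mathcal T)$, and $\phi^i_f$ does not depend on $y_i$. If $\lambda=(qn,qm)$ and $n_i=0$, then the integral of $\phi^i_f$ against the character of $\lambda$ is $\langle Q_i\pi(\lambda)f,f\rangle$. Put $\phi^i=\sum_j\phi^i_{g_j}$.

We claim that
\begin{equation}\label{eq:quantized}
\phi^i(t,y)\in kt_i+\Q\qquad\text{almost everywhere.}
\end{equation}
For almost every value of the other variables, $y_i\mapsto G(t,y)$ is a unitary loop with $\sum_l|l|\,\|\hat G(l)\|_{\mathrm{HS}}^2<\infty$. If $T$ is its Toeplitz operator, then $1-T^*T$ and $1-TT^*$ are of trace class, and
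\[
\sum_ll\,\|\hat G(l)\|_{\mathrm{HS}}^2=\operatorname{Tr}(1-TT^*)-\operatorname{Tr}(1-T^*T).
\]
The right side is minus the Fredholm index of $T$, hence an integer. The rows of $G$ are unit vectors, so $\sum_\nu\phi^i_{f_\nu}\in rt_i+\Q$. On the other hand, let $\gamma=(x,\omega)\in\Gamma$. The operator $\pi(\gamma)$ commutes with $\pi(q\Z^{2d})$, and $\pi(\gamma)^*Q_i\pi(\gamma)=Q_i+x_i$. Comparing Fourier coefficients and using orthonormality gives $\phi^i_{\pi(\gamma)g_j}=\phi^i_{g_j}+x_i$, where $x_i\in\Q$. Thus $\sum_\nu\phi^i_{f_\nu}\in(r/k)\phi^i+\Q$, and \eqref{eq:quantized} follows.

Now assume \eqref{eq:first} and \eqref{eq:second}. For $n_i=0$, the integral of $\phi^i$ against the character of $\lambda=(qn,qm)$ is a fixed multiple of $\partial_{\omega_i}A_g(\lambda)$. By \eqref{eq:first}, $\phi^1$ and $\phi^2$ depend on neither $y_1$ nor $y_2$. Since $a\cdot m\ne0$ unless $m_1=m_2=0$, \eqref{eq:second} shows that $\phi=\phi^1+\sqrt2\,\phi^2$ does not depend on $t_1$ and $t_2$. But by \eqref{eq:quantized}, the number $\phi-k(t_1+\sqrt2\,t_2)$ lies in the countable set $\Q(\sqrt2)$ almost everywhere. This contradicts Fubini's theorem.
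\end{proof}

\begin{proposition}\label{prop:nowhere}
Let $\mathcal K\subseteq(\HH^{1/2})^k$ be compact. The lattices of covolume $k$ over which some $g\in\mathcal K$ generates an orthonormal basis form a closed nowhere dense subset of the space of lattices of covolume $k$.
\end{proposition}

\begin{proof}
Orthonormality passes to limits, so the set is closed by Lemma~\ref{lem:basic}(1). Suppose that it has interior. Since $\mathrm{SL}(2d,\Q)$ is dense in $\mathrm{SL}(2d,\R)$, the interior contains a lattice $\Gamma\subseteq\Q^{2d}$.

Let $D$ be a real $2d\times2d$ matrix of trace zero, and define $D^\sharp$ by $\Omega(Dz,z')=\Omega(z,D^\sharp z')$. For small $\varepsilon>0$, some $g_\varepsilon\in\mathcal K$ generates an orthonormal basis over $e^{\varepsilon D}\Gamma$. Note that $(e^{\varepsilon D}\Gamma)^\circ=e^{-\varepsilon D^\sharp}\Gamma^\circ$. So for $0\ne\lambda\in\Gamma\cap\Gamma^\circ$, Lemma~\ref{lem:basic}(1) gives
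\[
A_{g_\varepsilon}(e^{\varepsilon D}\lambda)=A_{g_\varepsilon}(e^{-\varepsilon D^\sharp}\lambda)=0.
\]
Divide the difference by $\varepsilon$, and let $\varepsilon\to0$ along a sequence on which $g_\varepsilon$ converges. The limit $g\in\mathcal K$ generates an orthonormal basis over $\Gamma$ and satisfies
\begin{equation}\label{eq:limit}
\nabla A_g(\lambda)\cdot(D+D^\sharp)\lambda=0\qquad\text{for all }\lambda\in\Gamma\cap\Gamma^\circ.
\end{equation}

For $\eta>0$ take $D(x,\omega)=\big(0,\;x_1e_2-x_2e_1+\eta(a\cdot\omega)v\big)$. This has trace zero because $a\cdot v=0$, and
\[
(D+D^\sharp)(x,\omega)=2\,(0,\;x_1e_2-x_2e_1)+\eta\,\big((v\cdot x)a,\;(a\cdot\omega)v\big).
\]
Let $g^\eta\in\mathcal K$ satisfy \eqref{eq:limit} for this $D$. Then $g^\eta$ satisfies \eqref{eq:second}. Any limit point of $g^\eta$ as $\eta\to0$ therefore satisfies both \eqref{eq:first} and \eqref{eq:second}, and it generates an orthonormal basis over $\Gamma$. This contradicts Proposition~\ref{prop:obstruction}.
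\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Write $\Gamma=M_0\Z^N$. Implied constants depend only on $d$, $k$ and upper bounds for $\|M_0\|$ and $\|M_0^{-1}\|$. For $g=(g_1,\dots,g_k)$ put
\[
\kappa_n(g)=\sum_j\int_{|t|>2^n}\big(|g_j|^2+|\hat g_j|^2\big),\qquad
\|g\|_*^2=\sum_j\|g_j\|^2+\sum_{n\ge1}\frac{2^n}{n^3}\,\kappa_n(g).
\]
The left side of \eqref{eq:log} is $\lesssim\|g\|_*^2$.

\emph{Step 1: a stable isomorphism.} Fix a large $m\in\N$. The map $M\mapsto\theta$ of Example~\ref{ex:gabor} is open on invertible matrices. So we can choose $M$ with $\theta$ generic, $\|M-M_0\|\le4^{-m}$ and $\big||\det M|-k\big|\le4^{-m}$.

Let $L=L^2(\R^d)$ be the corresponding module, and let $E=\ell^2(\Z^N)^k$. The module $L$ is standard, and $V_{\ell_i}=1$ on it for the vectors $\ell_1,\dots,\ell_N$ of the initial basis. By \eqref{eq:freq}, $\ch L$ is a multiple of $w=\ell_1\cdots\ell_N1$. Since $|w^{(0)}|=|\operatorname{Pf}\theta|=|\det M|=\dim L$, we have $\ch L=\pm w$. We choose $E_w=L$ and $E_1=\ell^2(\Z^N)$, and put
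\[
c=\ch L-k\in\Sigma.
\]
This element is even, its components are bounded, and $|c^{(0)}|\le4^{-m}$. Hence
\begin{equation}\label{eq:small}
|c|_{2^j}\lesssim4^{-j}\qquad\text{for }0\le j\le m.
\end{equation}

Let $\B_{-1}$ be the initial basis, so that $[c]_{\B_{-1}}=[L]-[E]$. For $0\le j\le m$, Proposition~\ref{prop:reduced} provides a basis $\B_j$ that is reduced for $|\cdot|_{2^j}$ with a uniform constant. The basis $\B_{j-1}$ is also reduced for $|\cdot|_{2^j}$, with a larger uniform constant. Join $\B_{j-1}$ to $\B_j$ by Proposition~\ref{prop:chain}, and apply Proposition~\ref{prop:move} with $R=2^j$ to each of the boundedly many moves. Let $x\colon G\to G'$ be the direct sum of all the resulting unitaries, for all $j$. Then
\[
[L]-[E]-[c]_{\B_m}=[G']-[G],\qquad \osc_h(x)\lesssim\sum_{j\ge0}\min(4^{-j},|h|).
\]
Write $[c]_{\B_m}=[Z^+]-[Z^-]$, by separating positive and negative terms. By \eqref{eq:bounds} and \eqref{eq:small}, $\dim Z^\pm\lesssim4^{-m}$.

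The modules $E\oplus Z^+\oplus G'$ and $L\oplus Z^-\oplus G$ consist of the same summands. So they are isomorphic by a permutation of summands, which commutes with $T_h$. Composing with $1\oplus1\oplus x$ gives a unitary intertwiner
\[
U\colon E\oplus Z^+\oplus G'\to L\oplus Z^-\oplus G'
\]
such that $\osc_h(U)\lesssim n2^{-n}$ whenever $n\ge1$ and $|h|\lesssim2^{-n}$.

\emph{Step 2: approximate bases.} Apply Proposition~\ref{prop:cancel} with $Y=G'$ and $\varepsilon=4^{-m}$. Compress $\Theta(\zeta)$ to a contraction $E\to L$, and let $g^\zeta$ be its windows. The compression increases the defect $\dim-\|\cdot\|_2^2$ by at most $\dim Z^-$. By \eqref{eq:windows},
\[
\int_\T\Big(k-\sum_j\|g_j^\zeta\|^2\Big)d\zeta\lesssim4^{-m},\qquad
\int_\T\sum_j\|\rho(z)g_j^\zeta-g_j^\zeta\|^2\,d\zeta\lesssim n2^{-n}
\]
for $|z|\le2^{-n}$.

If $|t|>2^n$, then the mean of $\sum_{i\le d}|e(rt_i)-1|^2$ over $0\le r\le2^{-n}$ is bounded below by a positive constant. Together with Plancherel's theorem this gives
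\[
\kappa_n(g)\lesssim2^n\int_0^{2^{-n}}\sum_{i=1}^N\sum_j\|\rho(re_i)g_j-g_j\|^2\,dr.
\]
Hence $\int_\T\kappa_n(g^\zeta)\,d\zeta\lesssim n2^{-n}$, and so $\int_\T\|g^\zeta\|_*^2\,d\zeta\lesssim1$. By Markov's inequality, there is a value of $\zeta$ for which $g^{(m)}=g^\zeta$ satisfies
\[
\|g^{(m)}\|_*\lesssim1,\qquad 0\le k-\sum_j\|g_j^{(m)}\|^2\lesssim4^{-m}.
\]
Its synthesis operator over $M\Z^N$ is a contraction.

\emph{Step 3: the limit.} The tails $\kappa_n(g^{(m)})$ tend to zero uniformly in $m$. By the Kolmogorov--Riesz theorem, a subsequence of $g^{(m)}$ converges in $L^2(\R^d)^k$. The limit $g$ satisfies $\|g\|_*\lesssim1$ by Fatou's lemma. Testing on finitely supported sequences shows that its synthesis operator over $\Gamma$ is a contraction. Moreover $\|g_j\|=1$ for all $j$. A contraction that maps an orthonormal basis to unit vectors is an isometry, so the Gabor system of $g$ is orthonormal. By Lemma~\ref{lem:basic}(1) it is a basis.
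\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For $s>1/2$, closed balls of $\HH^s$ are compact in $\HH^{1/2}$, by the Kolmogorov--Riesz theorem and H\"older's inequality. Let $\mathcal K_n$ be the closed ball of radius $n$ in $(\HH^{1/2+1/n})^k$, $n\ge3$. If a lattice of covolume $k$ admits a frame as in the statement, then by Lemma~\ref{lem:basic}(2) it admits an orthonormal basis generated by an element of some $\mathcal K_n$. For each $n$ these lattices form a nowhere dense set, by Proposition~\ref{prop:nowhere}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\covol(\Gamma)<1$, there is a frame with window in $\HH^1$ by \cite[Theorem~1.1]{CP}. If $\covol(\Gamma)=1$, the window from Theorem~\ref{thm:exist} lies in $\HH^s$ for all $s<1/2$. This proves (1). The lattices of covolume one form a manifold, so (2) follows from Theorem~\ref{thm:generic} and Baire's theorem.
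\end{proof}

\section{Applications}

For a lattice of covolume one, let $s(\Gamma)$ be the supremum of all $s$ such that $\Gamma$ admits a Gabor frame with window in $\HH^s$. Combining Theorems~\ref{thm:exist} and~\ref{thm:generic} with \cite[Theorems~1.1 and~1.7]{CP}, we find the smallest and largest values of this invariant.

\begin{corollary}
Let $d\ge2$. Every lattice of covolume one in $\R^{2d}$ satisfies
\[
\tfrac12\le s(\Gamma)\le1.
\]
The upper bound is attained on the dense set of rational lattices, and the lower bound is attained on a comeagre set.
\end{corollary}

The exponent $1/2$ is also visible among rational lattices, once uniform bounds are required.

\begin{corollary}
Let $d\ge2$, and let $\mathcal U$ be a nonempty, open, relatively compact set of lattices of covolume one. Windows generating orthonormal bases over the rational lattices in $\mathcal U$ can be chosen with uniformly bounded $\HH^s$ norm if $s<1/2$, but not if $s>1/2$.
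\end{corollary}

\begin{proof}
The first claim is the uniformity in Theorem~\ref{thm:exist}. The second follows from Proposition~\ref{prop:nowhere}, since the rational lattices are dense in $\mathcal U$.
\end{proof}

\begin{example}
For $1\le p<2$, H\"older's inequality shows that $\HH^s=M^2_s$ is contained in the modulation space $M^p$ when $s>2d(1/p-1/2)$. Hence every lattice of covolume at most one admits a Gabor frame whose window lies in $M^p$ for all $p>4d/(2d+1)$.
\end{example}

\begin{remark}
We do not decide Problem~\ref{prob} at the single exponent $s=1/2$, which Theorem~\ref{thm:exist} misses by a logarithmic factor. Theorem~\ref{thm:generic} concerns category rather than measure, and we do not determine $s(\Gamma)$ for almost every lattice. The optimal exponents in $M^p_s$ for $p\ne2$ also remain open for non-rational lattices of covolume one.
\end{remark}

\end{document}
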